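\documentclass[11pt]{article}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}

\title{Partial Hasse invariants for curves of arbitrary genus in Hilbert modular varieties}
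\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every curve in a Hilbert modular variety, defined over a number field, the partial Hasse invariants lift to twisted modular forms in characteristic zero at all good primes above an explicit bound given by the Lyapunov exponents. The genus, the cusps and the elliptic points are arbitrary, and no power has to be taken. We prove that the constant in the bound is optimal, by constructing at every large prime a curve of good reduction, just below the bound, on which there is no lift. On subvarieties of dimension at least two, no power of a partial Hasse invariant has a non-zero lift.
\end{abstract}

For $p\ge5$, the Hasse invariant of elliptic curves is the reduction modulo $p$ of the Eisenstein series $E_{p-1}$. There is thus a complex modular form whose zeros reduce to the supersingular points and whose expansion at the cusp is congruent to $1$. In Katz's treatment \cite[\S1.7]{Ka}, the existence of lifts of modular forms modulo $p$ comes from the vanishing of a cohomology group on the modular curve.

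Let $F$ be a totally real field of degree $g\ge2$ and $M_F$ its Hilbert modular variety. At a prime $p$ unramified in $F$, the Hasse invariant factors into $g$ \emph{partial Hasse invariants} $h_1,\dots,h_g$ (Goren \cite{Go}, Andreatta--Goren \cite{AG}). The weight of $h_j$ is
\[
\vec k_{p,j}=p\,e_{j'}-e_j\in\Z^g,
\]
where $e_1,\dots,e_g$ is the standard basis and the permutation $j\mapsto j'$ is induced by Frobenius. There are no non-zero Hilbert modular forms of this weight over $\C$.

Bogo and Li \cite{BL} found that lifts may nevertheless exist after restriction to a curve $Y=\Po/\Gamma$, as \emph{twisted modular forms} in the sense of M\"oller and Zagier \cite{MZ}. They treat non-compact Kobayashi geodesics of genus zero. For almost all $p$ they lift $h_j^N$, where $N$ is the least common multiple of the orders of the elliptic points, and under a numerical assumption on these orders they lift $h_j$ itself. Their proof uses Bogo's congruences for Picard--Fuchs equations on $\pro^1$ \cite{B}, and the lifts are applied to Atkin polynomials in \cite{BL2}. They expect lifts to exist in higher genus too.

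Our first result confirms this expectation, for all curves over number fields, geodesic or not. Let $\lambda_1,\dots,\lambda_g\in(0,1]$ be the Lyapunov exponents of $Y$. The \emph{good} primes are defined in Section~\ref{sec:good}; all but finitely many primes are good.

\begin{theorem*}[Theorem~\ref{thm:lift}]
Let $Y$ be a curve in $M_F$ and $\fp\mid p$ a good prime. Assume that $Y$ has genus zero, or that
\begin{equation}\label{eq:bound}
p\lambda_{j'}-\lambda_j>2,
\end{equation}
where equality is allowed if $Y$ has a cusp. Then $h_j$ lifts to a twisted modular form of weight $\vec k_{p,j}$ with trivial multiplier system. The divisor of the lift reduces to that of $h_j$, and its normalized expansion at every cusp is congruent to $1$ modulo $\fp$.
\end{theorem*}

In particular all the $h_j$ lift at every good prime with $p>3/\min_i\lambda_i$. The proof applies Katz's cohomological argument to the quotient of a level cover of $Y$, and uses no differential equations.

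One would like to drop \eqref{eq:bound} and have a lift at every good prime, as in genus zero. This is impossible, and even the constant $2$ cannot be lowered, whatever the field $F$ and the splitting of $p$.

\begin{theorem*}[Theorem~\ref{thm:sharp}]
Let $\varepsilon>0$. For every prime $\fp$ of $\overline\Q$ of sufficiently large residue characteristic $p$, and every $j$, there is a non-compact curve in $M_F$ such that $\fp$ is good, $p\lambda_{j'}-\lambda_j>2-\varepsilon$, and $h_j$ does not lift.
\end{theorem*}

For small $\varepsilon$ these curves have many twisted modular forms of weight $\vec k_{p,j}$, by Riemann--Roch. We have to show that none of them reduces to $h_j$. We do so by transferring an obstruction class from a surface to a suitable curve on it. The obstruction on the surface comes from the next result, which shows that the phenomenon found in \cite{BL} is confined to dimension one.

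\begin{theorem*}[Theorem~\ref{thm:higher}]
A closed irreducible subvariety of $M_F$ of dimension at least two carries no non-zero modular form of weight $N\vec k_{p,j}$ in characteristic zero, for any $p$, $j$ and $N\ge1$.
\end{theorem*}

As an application of Theorem~\ref{thm:lift}, we relate the number of zeros of $h_j$ to the dimension of a space of twisted modular forms in any genus (Corollary~\ref{cor:dim}). For the Teichm\"uller curves $W_D$ the theorem applies at all good primes $p\ge11$, independently of $D$, and Section~\ref{sec:examples} gives explicit lifts.

The curves of Theorem~\ref{thm:sharp} are not Kobayashi geodesics. For geodesics, lifting can fail at $p=2$ (Section~\ref{sec:examples}). We do not know whether it can fail at one of the finitely many odd good primes left out by \eqref{eq:bound}.

\section{Hodge bundles, curves, and their reduction}

\subsection{Hodge bundles of Hilbert modular varieties}
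Let $\sigma_1,\dots,\sigma_g$ be the real embeddings of $F$. All fields of definition will be subfields of $\C$ containing every $\sigma_j(F)$. Let $M$ be a connected component of the Hilbert modular variety of full level $\ell\ge3$. It is the quotient of $\Po^g$ by a torsion-free subgroup of some $\SL(\OO_F\oplus\fa)$.

We use the following facts from \cite{Ra,Ch}. There is a smooth projective compactification $\overline M$, defined over a number field, whose boundary is a normal crossing divisor. The universal abelian scheme extends to a semi-abelian scheme $A\to\overline M$ with $\OO_F$-action, which is a torus over the boundary. Its bundle of invariant differentials is a sum of line bundles $\omega_1\oplus\dots\oplus\omega_g$, with $\OO_F$ acting on $\omega_j$ through $\sigma_j$. Finally, $\overline M$ maps onto the minimal compactification $M^*$, the set $M^*\smallsetminus M$ is finite, and a power of $\omega_1\otimes\dots\otimes\omega_g$ is the pull-back of a very ample bundle on $M^*$. We put $\omega^{\vec k}=\bigotimes_j\omega_j^{k_j}$ and use the same letters for pull-backs.

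Let $V\to\overline M$ be a morphism from a smooth connected projective complex variety, such that the preimage $V^\circ$ of $M$ is the complement of a normal crossing divisor. It induces a map $\varphi=(\varphi_j)_j$ from the universal cover of $V^\circ$ to $\Po^g$. If $\mu$ is the hyperbolic area form, the Chern form of the Hodge metric on $\omega_j$ is $\varphi_j^*\mu/4\pi$. Integrals over $V^\circ$ of products of these forms compute the intersection numbers of the $\omega_j$ on $V$ \cite[Theorem~5.20]{Ko}. We call an irreducible curve in $V$ \emph{contracted} if its image in $M^*$ is a point. The next lemma is well known; compare \cite[\S3]{RT}.

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item Let $T\subset V$ be an irreducible curve. If $T$ is contracted, then $\omega_j\cdot T=0$ for all $j$. Otherwise no $\varphi_j$ is constant along $T$, and $\omega_j\cdot T>0$ for all $j$.
\item If $V$ is a surface, then $\omega_i\cdot\omega_j\ge0$, with equality if and only if $d\varphi_i\wedge d\varphi_j=0$. In particular $\omega_j\cdot\omega_j=0$.
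\end{enumerate}
\end{lemma}
\begin{proof}
Over the normalization of a contracted curve, $A$ is constant or a torus. It becomes constant on a finite cover, so every $\omega_j$ has degree zero.

Suppose that $T$ meets $V^\circ$ and that some $\varphi_j$ is constant along $T$. The monodromy group of $A$ on the normalization of $T\cap V^\circ$ lies in $\SL_2(F)$, and its image under $\sigma_j$ fixes a point of $\Po$. Hence it is commutative. The identity component of its Zariski closure is semisimple \cite[4.2.9]{De}, so the group is finite. On a finite cover all the $\varphi_i$ are then holomorphic maps from an algebraic curve to $\Po$. They are constant, and $T$ is contracted. The remaining assertions follow by integrating the semipositive forms $\varphi_j^*\mu$ and $\varphi_i^*\mu\wedge\varphi_j^*\mu$.
\end{proof}

\subsection{Curves and their twisted modular forms}
By a \emph{curve in $M_F$} we mean an orbifold $Y=X^\circ/G$ given by the following data over a number field $K$:
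\begin{itemize}
\item a smooth projective geometrically connected curve $X$, with a non-constant morphism $X\to\overline M$ (for some level $\ell$) whose image meets $M$;
\item a finite group $G$ of automorphisms of the pair $(X,A)$ commuting with $\OO_F$.
\end{itemize}
Every irreducible algebraic curve in $M_F$ defined over $\overline\Q$ gives such data: one normalizes the closure of a component of its preimage in $M$, and takes for $G$ the stabilizer of that component in $\SL(\OO_F\oplus\fa)$ modulo $\ell$. This includes the curves of \cite{BL}. The points of $X\smallsetminus X^\circ$, and their images in $X/G$, are the \emph{cusps}. We enlarge $K$ so that the cusps of $X$ are rational and the tori over them are split.

Over $\C$ we have $Y=\Po/\Gamma$, where $\Gamma$ is an extension of $G$ by $\pi_1(X^\circ)$. The map $\varphi\colon\Po\to\Po^g$ is equivariant for the monodromy $\Gamma\to\SL(\OO_F\oplus\fa)$. The space of \emph{twisted modular forms} of weight $\vec k$ is
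\[
M_{\vec k}(\Gamma,\varphi)=H^0(X_\C,\omega^{\vec k})^G .
\]
Write the fibers of $A$ as quotients of $\C^g$ and trivialize $\omega_j$ by $dz_j$. The elements of this space then become the holomorphic functions on $\Po$, bounded at the cusps, with automorphy factor $\prod_j(c^{\sigma_j}\varphi_j(\tau)+d^{\sigma_j})^{k_j}$. These are the forms with trivial multiplier system of \cite{MZ,BL}.

Let $X/G$ have genus $\gamma$, and let $Y$ have $c$ cusps and elliptic points of orders $n_1,n_2,\dots$. The orbifold Euler characteristic $\chi$ is negative, and
\begin{equation}\label{eq:chi}
|\chi|=2\gamma-2+c+\sum_i\Bigl(1-\frac1{n_i}\Bigr).
\end{equation}
The \emph{Lyapunov exponents} are defined by
\begin{equation}\label{eq:lyap}
\frac{\deg_X\omega_j}{\deg(X\to X/G)}=\lambda_j\,\frac{|\chi|}{2}.
\end{equation}
Equivalently, $\lambda_j=\int_Y\varphi_j^*\mu\big/\int_Y\mu$. Lemma~\ref{lem:pos} and the Schwarz--Pick lemma give $0<\lambda_j\le1$. The curve is a Kobayashi geodesic when some $\lambda_j$ equals $1$, and then \eqref{eq:lyap} agrees with the definition in \cite{BL}.

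\subsection{Partial Hasse invariants at good primes}\label{sec:good}
Let $\fp$ be a prime of $K$ over a prime $p$ unramified in $F$, with local ring $R$ and residue field $\kappa$. We call $\fp$ \emph{good} if:
\begin{enumerate}
\item $X$ has a smooth projective model $\cX$ over $R$, in which the cusps extend to disjoint sections;
\item $A$ extends to a semi-abelian scheme over $\cX$ with $\OO_F$-action, abelian outside these sections;
\item the action of $G$ extends, and the stabilizers of the geometric points of $\cX$ have order prime to $p$.
\end{enumerate}
By spreading out, almost all primes are good.

Let $\fp$ be good. Since $\OO_F\otimes R\simeq R^g$, the bundles $\omega_j$ extend to $\cX$. Define $j'$ by $\sigma_{j'}(a)^p\equiv\sigma_j(a)\bmod\fp$ for all $a\in\OO_F$. On $\cX_\kappa$, pull-back by the Verschiebung $A^{(p)}\to A$ maps $\omega_j$ to $\omega_{j'}^{p}$. This map is the \emph{partial Hasse invariant}
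\[
h_j\in H^0(\cX_\kappa,L_j)^G,\qquad L_j=\omega_{j'}^{p}\otimes\omega_j^{-1}.
\]
A \emph{lift} of $h_j^N$ is an element of $H^0(\cX,L_j^N)^G\subset M_{N\vec k_{p,j}}(\Gamma,\varphi)$ that reduces to $h_j^N$. By flat base change, the existence of a lift is not affected by enlarging $K$.

We now describe expansions at a cusp. Let $\Lambda$ be the character group of the torus over it, an invertible $\OO_F$-module. By the rigidity of tori \cite[Exp.~IX, X]{SGA}, the restriction of $A$ to each infinitesimal neighborhood of the cuspidal section is canonically the split torus with character group $\Lambda$. Choose $\alpha\in\Lambda$ generating $\Lambda/p\Lambda$ over $\OO_F$. The components $\delta_j$ of $d\alpha/\alpha$ are bases of the $\omega_j$ on the completion of $\cX$ along the section.

The stabilizer of the cusp acts on $\Lambda$ by units of finite order, that is, by $\pm1$. For $p=2$ it acts trivially, since its order is odd. In all cases it fixes the basis $\delta=\delta_{j'}^p\delta_j^{-1}$ of $L_j$. Let $t$ be a local equation for the cuspidal section on $\cX/G$, which is smooth over $R$ (see the proof of Theorem~\ref{thm:lift}). Then $f\in H^0(\cX,L_j^N)^G$ has a \emph{$t$-expansion}
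\[
f/\delta^N\in R[\![t]\!].
\]
Over $\C$, move the cusp to $\infty$. Near it, $A$ is uniformized by a constant torus, the quotient of $\C^g$ by the invariant cycles. By rigidity again, $\delta_j$ is a constant multiple of $dz_j$. Up to a constant factor, $f/\delta^N$ is therefore the expansion in $t$ of the function $f(\tau)$, which is the one used in \cite{BL}. We \emph{normalize} an expansion by dividing it by its constant term, if this is not zero.

\begin{lemma}\label{lem:nonzero}
At a good prime, $h_j$ is not identically zero, and $h_j=\delta$ on the completion of $\cX_\kappa$ at every cusp.
\end{lemma}
\begin{proof}
The Verschiebung of a split torus is the identity on characters. It sends $\delta_j$ to $\delta_{j'}^p$, which gives $h_j=\delta$. This proves the lemma if there is a cusp.

Otherwise $A$ is an abelian scheme over $\cX$, and we compare degrees, as is done for Shimura curves (see for instance \cite{SZZ}). Let $\mathcal H_j$ be the $\sigma_j$-part of $H^1_{\mathrm{dR}}(A/\cX)$. It has rank two, and it has degree zero because it carries a connection in characteristic zero. On $\cX_\kappa$ the Verschiebung gives a surjection $\mathcal H_j\to\omega_{j'}^p$, whose restriction to $\omega_j\subset\mathcal H_j$ is $h_j$. The kernel is a line bundle of degree $-p\deg\omega_{j'}<0$. It cannot contain $\omega_j$, which has positive degree.
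\end{proof}

\section{Lifts of partial Hasse invariants in arbitrary genus}

\subsection{Existence of lifts}
We include powers in the statement, since the proof is the same. The main case is $N=1$.

\begin{theorem}\label{thm:lift}
Let $Y$ be a curve in $M_F$, let $\fp\mid p$ be a good prime, and let $j\in\{1,\dots,g\}$ and $N\ge1$. Assume one of the following:
\begin{itemize}
\item[(a)] $Y$ has genus zero;
\item[(b)] $N(p\lambda_{j'}-\lambda_j)>2$;
\item[(c)] $N(p\lambda_{j'}-\lambda_j)=2$ and $Y$ has a cusp.
\end{itemize}
Then $h_j^N$ has a lift $f\in M_{N\vec k_{p,j}}(\Gamma,\varphi)$. Every lift satisfies:
\begin{enumerate}
\item The divisor of $f$ on $\cX$ is finite and flat over $R$, with special fiber $N\,\dv(h_j)$.
\item At every cusp, the normalized $t$-expansion of $f$ lies in $1+\fp R[\![t]\!]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi\colon\cX\to\cY=\cX/G$ be the quotient. \'Etale locally on $\cY$, the functor $(\pi_*\,\cdot\,)^G$ takes invariants under a stabilizer, whose order is invertible in $R$. It is therefore exact and commutes with reduction modulo $\fp$. It follows that $\cY$ is flat over $R$ with special fiber $\cX_\kappa/G$, so it is a smooth projective curve of genus $\gamma$ over $R$.

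Likewise $\cL=(\pi_*L_j^N)^G$ is flat over $R$, and on both fibers it is torsion-free of rank at most one. Hence it is locally free. By Lemma~\ref{lem:nonzero} it has the non-zero section $h_j^N$ on $\cY_\kappa$, so it is a line bundle, and $\deg\cL\ge0$. We claim that
\begin{equation}\label{eq:nonspecial}
\deg\cL>2\gamma-2 .
\end{equation}

In case (a) this is now clear. In the other cases we compute on the generic fiber. At a point of ramification index $e$, the map $\pi^*\cL\to L_j^N$ vanishes to order at most $e-1$. It does not vanish if the stabilizer acts trivially on the fiber of $L_j^N$, and we saw in Section~\ref{sec:good} that this holds at the cusps. Thus \eqref{eq:lyap} gives
\[
\deg\cL\ \ge\ N(p\lambda_{j'}-\lambda_j)\frac{|\chi|}2-\sum_i\Bigl(1-\frac1{n_i}\Bigr),
\]
and by \eqref{eq:chi}
\[
\deg\cL-(2\gamma-2)\ \ge\ \bigl(N(p\lambda_{j'}-\lambda_j)-2\bigr)\frac{|\chi|}{2}+c .
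\]
The right-hand side is positive in cases (b) and (c), which proves \eqref{eq:nonspecial}.

We obtain $H^1(\cY_\kappa,\cL)=0$, and then $H^1(\cY,\cL)=0$ by Nakayama's lemma. So the reduction map
\[
H^0(\cX,L_j^N)^G=H^0(\cY,\cL)\longrightarrow H^0(\cY_\kappa,\cL)=H^0(\cX_\kappa,L_j^N)^G
\]
is surjective, and $h_j^N$ has a lift $f$.

Since $h_j\neq0$, the divisor of a lift does not contain the irreducible fiber $\cX_\kappa$. This gives Part 1. By Lemma~\ref{lem:nonzero}, the series $f/\delta^N\in R[\![t]\!]$ is congruent to $1$ modulo $\fp$. This gives Part 2.
\end{proof}

\begin{remark}
Suppose that $\gamma=0$ and that a Hauptmodul $t$ identifies $\cY$ with $\pro^1_R$. By Part 1, the zeros of $f$ are described by a polynomial in $R[t]$ whose reduction vanishes exactly where $h_j$ does. So Parts 1 and 2 are the two properties required of a lift in \cite[Theorems 1 and 2]{BL}. By the Chinese remainder theorem, a single $f$ can serve for all good primes over $p$ that give the same index $j'$.
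\end{remark}

For a geometric point $y$ of $\cY_\kappa$, let $\ord_yh_j$ be the order of $h_j$ at a point above $y$, divided by the ramification index.

\begin{corollary}\label{cor:dim}
Under the hypotheses of Theorem~\ref{thm:lift} with $N=1$,
\[
\sum_y\lfloor\ord_yh_j\rfloor=\dim M_{\vec k_{p,j}}(\Gamma,\varphi)-1+\gamma .
\]
\end{corollary}
\begin{proof}
As a section of $\cL$, the form $h_j$ vanishes at $y$ to order $\lfloor\ord_yh_j\rfloor$. The left-hand side is therefore $\deg\cL$. Apply Riemann--Roch on the generic fiber, using \eqref{eq:nonspecial}.
\end{proof}

This is the counterpart of \cite[Corollary 1]{BL}, with no condition on the genus or on the elliptic points.

\subsection{Examples: Teichm\"uller curves and Shimura curves}\label{sec:examples}

\subsubsection*{The curves $W_D$}
Let $D$ be the discriminant of a real quadratic field, and let $Y$ be a component of the Teichm\"uller curve $W_D$. It has cusps, and $(\lambda_1,\lambda_2)=(1,1/3)$; see \cite[\S5]{MZ}. The numbers $p\lambda_{j'}-\lambda_j$ are $p-1$ and $(p-1)/3$ if $p$ splits, and $p/3-1$ and $p-1/3$ if $p$ is inert. By Theorem~\ref{thm:lift}, both partial Hasse invariants lift at every good prime with $p\ge11$.

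The Hasse--Witt matrix, used for $D=5$ in \cite[Theorem 3]{BL}, gives explicit lifts for every $D$, and it also reaches smaller primes. The curve $X$ carries a family of stable curves of genus two with Jacobian $A$. Local bases $\eta_1,\eta_2$ of $\omega_1,\omega_2$ determine functions $x=\eta_2/\eta_1$ and $y=dx/\eta_1$ on this family, and so an equation $y^2=\sum_{i=0}^6a_ix^i$. The idea of viewing this sextic as a modular form is taken from Cl\'ery, Faber and van der Geer \cite{CFG}.

\begin{proposition}
Let $\fp$ be an odd good prime. Assume that the genus two curve over $K(X)$ has good reduction at the generic point of $\cX_\kappa$. Then the coefficient of $x^{j'p-j}$ in $\bigl(\sum_ia_ix^i\bigr)^{(p-1)/2}$ is a lift of $h_j$, for $j=1,2$.
\end{proposition}
\begin{proof}
The stable curves over the cusps are irreducible \cite{Ba}. So at every point of $X$, and by assumption at the generic point of $\cX_\kappa$, the canonical system makes the fiber a double cover of $\pro^1$, and the $a_i$ are regular. Replacing $(\eta_1,\eta_2)$ by $(u\eta_1,v\eta_2)$ multiplies $a_i$ by $u^{i-4}v^{2-i}$. Hence $a_i$ defines a $G$-invariant section of $\omega^{(4-i,\,i-2)}$. It is regular in codimension one, and therefore on all of $\cX$.

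Let $c_m$ be the coefficient of $x^m$ in $(\sum_ia_ix^i)^{(p-1)/2}$. It has weight $(2p-2-m,\,m-p+1)$, which equals $\vec k_{p,j}$ for $m=j'p-j$. In characteristic $p$ we have $\eta_j=y^{-p}\sum_mc_mx^{m+j}\,dx/x$. The Verschiebung acts on differentials as the linearized Cartier operator, so it sends $\eta_j$ to $\sum_ic_{ip-j}\,\eta_i^{(p)}$. Thus $h_j$ is the reduction of $c_{j'p-j}$.
\end{proof}

\subsubsection*{A Shimura curve at $p=2$}
The following example is probably known to experts. Let $X$ be a component of the Shimura curve of discriminant $15$ and full level $7$, and let $G=1$. The primes $3$ and $5$ are inert in $F=\Q(\sqrt{17})$, so $\OO_F$ embeds in the maximal quaternion order. This makes $X$ a compact Kobayashi geodesic in $M_F$ with $\lambda_1=\lambda_2=1$. The primes over $2$ are good \cite{Bu}, and $2$ splits in $F$.

A lift of $h_1$ would be a non-zero form of weight one on $X_\C$. By the Jacquet--Langlands correspondence, it would give a classical newform of weight one whose local component at $3$ is an unramified twist of the Steinberg representation. No such form exists, since newforms of weight one come from Galois representations with finite image \cite{DS}. So $h_1$ does not lift.

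\section{Obstructions to lifting}
In this section we write line bundles on surfaces additively.

\subsection{Subvarieties of higher dimension}
For the weights $(2N,0)$ on a Hilbert modular surface, the next theorem is the well-known fact that the tautological foliations have Kodaira dimension $-\infty$. See Brunella \cite{Br}, and Touzet \cite{To} for foliations of codimension one in general. We need a version that allows negative entries, on an arbitrary subvariety.

\begin{theorem}\label{thm:higher}
Let $Z$ be an irreducible complex variety of dimension at least two, and let $Z\to M$ be proper and generically finite onto its image. If $\vec k\in\Z^g$ has at most one positive entry and $\sum_lk_l\neq0$, then $H^0(Z,\omega^{\vec k})=0$. This applies in particular to $\vec k=N\vec k_{p,j}$.
\end{theorem}
\begin{proof}
Suppose that $s$ is a non-zero section. We compactify, resolve singularities and cut by general hyperplanes. In this way we may assume that $Z=V^\circ$, for a surface $V$ as in Lemma~\ref{lem:pos} which is generically finite over its image in $M^*$. Then $V$ has finitely many contracted curves, and these include the components of $V\smallsetminus V^\circ$. Regard $s$ as a rational section on $V$. Write $\dv(s)=D+D'$, where $D'$ is supported on contracted curves and $D$ has no contracted component. The divisor $D$ is effective.

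Choose $i$ such that $k_l\le0$ for all $l\ne i$. By Lemma~\ref{lem:pos},
\[
0\le\omega_i\cdot D=\omega_i\cdot\dv(s)=\sum_{l\neq i}k_l\;\omega_i\cdot\omega_l\le0 .
\]
It follows from the same lemma that $D=0$, and that $d\varphi_i\wedge d\varphi_l=0$ whenever $k_l\neq0$.

Fix $l$ with $k_l\ne0$. The form $d\varphi_l$ is a component of the Kodaira--Spencer map, so it is a non-zero algebraic section of $\Omega^1_{V^\circ}\otimes\omega_l^{-2}$. Hence $\rho_l=d\varphi_l/d\varphi_i$ is a non-zero rational section of $2\omega_i-2\omega_l$. Along a component of $\dv(\rho_l)$ that meets $V^\circ$, one of the forms $d\varphi_l$, $d\varphi_i$ vanishes. Then $\varphi_l$ or $\varphi_i$ is constant along this component, which is therefore contracted.

So the divisors of $s$ and of these $\rho_l$ are all supported on contracted curves. A general hyperplane section of $M^*$ avoids the finitely many images of those curves. Let $T\subset V$ be a component of its preimage. On $T$ the sections $s$ and $\rho_l$ have neither zeros nor poles. Thus $\omega_l\cdot T=\omega_i\cdot T$ whenever $k_l\neq0$, and
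\[
0=\sum_lk_l\;\omega_l\cdot T=\Bigl(\sum_lk_l\Bigr)\,\omega_i\cdot T .
\]
This is impossible, since $T$ is not contracted and so $\omega_i\cdot T>0$.
\end{proof}

\subsection{From a surface to a curve}
Let $R$ be a discrete valuation ring of characteristic zero with uniformizer $p$ and residue field $\kappa$. Let $S$ be a smooth projective surface over $R$ with geometrically connected fibers, and let $K_S$ be its relative canonical bundle. The next lemma modifies a curve in $S$, without changing its special fiber, so that it inherits an obstruction from $S$.

\begin{lemma}\label{lem:transfer}
Let $L$ and $C$ be line bundles on $S$, let $\xi\in H^1(S,K_S-L)$, and let $s_0\in H^0(S,C)$ be non-zero modulo $p$. Assume that:
\begin{itemize}
\item[(i)] $H^0(S,L)=0$ and $H^0(S_\kappa,L-C)=0$;
\item[(ii)] $s_0\,\xi=0$;
\item[(iii)] the map $H^0(S,C)\to H^1(S_\kappa,K_S-L+C)$, $s\mapsto s\,\xi \bmod p$, is surjective.
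\end{itemize}
Let $h\in H^0(S_\kappa,L)$ be non-zero. Then there is $s\in H^0(S,C)$ with $s\equiv s_0\bmod p$ such that, on the curve $\cX=\dv(s)$, the restriction of $h$ to $\cX_\kappa$ is not the reduction of an element of $H^0(\cX,L)$.
\end{lemma}
\begin{proof}
Put $T=H^1(S,L)$ and $U=H^1(S,L-C)$. These are finitely generated $R$-modules. Consider the long exact sequences for multiplication by $p$. By (i), the module $U$ is free, and the image $\partial h\in T$ of $h$ under the connecting map is a non-zero torsion element. Moreover $U/pU$ embeds in $H^1(S_\kappa,L-C)$.

Let $\alpha_0\colon T\to H^2(S,K_S)\simeq R$ be the cup product with $\xi$. It kills the torsion element $\partial h$, and it kills $s_0U$ by (ii). By (iii) and Serre duality on $S_\kappa$, the map
\begin{equation}\label{eq:surj}
H^0(S,C)\to\Hom(U,\kappa),\qquad s\mapsto\bigl(u\mapsto\alpha_0(su)\bmod p\bigr),
\end{equation}
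is surjective.

By the structure theorem for $T$, there are $\nu\ge1$ and a linear map $\alpha_1\colon T\to R/p^\nu$ with $\alpha_1(\partial h)\neq0$. Put
\[
\alpha=\alpha_0+p\,\alpha_1\colon T\to R/p^{\nu+1}.
\]
Then $\alpha(\partial h)\ne0$. Define
\[
\Theta\colon H^0(S,C)\to\Hom(U,R/p^{\nu+1}),\qquad \Theta(s)(u)=\alpha(su).
\]
Since $U$ is free, the reduction of $\Theta$ modulo $p$ is \eqref{eq:surj}. So $\Theta$ is surjective by Nakayama's lemma, and $\Theta(s_0)$ is divisible by $p$. Write $\Theta(s_0)=p\,\Theta(s_1)$ and set $s=s_0-ps_1$.

Now $\alpha$ kills $sU$, so $\partial h\notin sU$. But $sU$ is the kernel of the restriction map $T\to H^1(\cX,L)$. The curve $\cX$ is flat over $R$, because $s$ is non-zero modulo $p$. The restriction of $\partial h$ to $\cX$ is then the obstruction to lifting $h|_{\cX_\kappa}$, and it is not zero.
\end{proof}

\subsection{Construction of curves without lifts}

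\begin{theorem}\label{thm:sharp}
Let $g\ge2$ and $\varepsilon>0$. There is $p_0$ with the following property. For every prime $\fp$ of $\overline\Q$ over a prime $p\ge p_0$, and every $j$, there is a non-compact curve $Y$ in $M_F$, with $G=1$, such that:
\begin{enumerate}
\item $\fp$ is good for $Y$;
\item $p\lambda_{j'}-\lambda_j>2-\varepsilon$;
\item $h_j$ has no lift.
\end{enumerate}
\end{theorem}

We will apply Lemma~\ref{lem:transfer} with a class $\xi$ obtained from the Koszul complex of a pencil whose degree is about half that of $L_j$. To bring this class into $H^1(K_S-L_j)$ we must enlarge the canonical bundle, and we do this by a double cover. The relation $\omega_i\cdot\omega_i=0$ lets us enlarge it in a direction that has little effect on $p\lambda_{j'}-\lambda_j$.

\begin{proof}
There are finitely many pairs $(j,j')$. We fix one and consider only the primes that give rise to it. We use level $\ell=3$ and put $P=\omega_{j'}$.

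\medskip\noindent\emph{Step 1: a surface with a pencil, independent of $p$.}
Let $S_0\subset\overline M$ be a general complete intersection surface over a number field, with $S_0=\overline M$ if $g=2$. Let $B\neq\emptyset$ be its reduced boundary curve, and let $H$ be ample on $S_0$. Lemma~\ref{lem:pos}, applied to a hyperplane section of $M^*$, gives $P\cdot\sum_i\omega_i>0$ on $S_0$. So $P\cdot Q>0$ for some $Q=\omega_i$. By the same lemma $P$ and $Q$ are nef, $Q\cdot Q=0$, and $H\cdot Q>0$. Choose $m\ge1$ such that
\begin{equation}\label{eq:m}
\frac{4m\,P\cdot Q}{2m\,P\cdot Q+7\,H\cdot Q}>2-\varepsilon ,
\end{equation}
and then $d\ge1$ such that $d(mP+H)$ is very ample. The base locus of a general pencil in $|d(mP+H)|$ is reduced and disjoint from $B$. Let $S_1$ be its blow-up, with exceptional divisor $E$ and canonical bundle $K_1$. The bundle
\[
\Phi=d(mP+H)-E
\]
on $S_1$ is generated by two sections $\beta_0,\beta_1$.

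We claim that $H_n=nQ+dH-E$ is ample for large $n$. There is $n_0$ such that $H_n\cdot H_n>0$ and $H_n\cdot H>0$ for $n\ge n_0$. By Riemann--Roch a multiple of $H_{n_0}$ is effective, so $H_{n_0}$ is negative on only finitely many irreducible curves. For large $n$, the class $H_n=H_{n_0}+(n-n_0)Q$ is therefore positive on all irreducible curves $T$ with $Q\cdot T>0$. By Lemma~\ref{lem:pos} the other irreducible curves are the components of $E$ and of $B$, and every $H_n$ is positive on those. The claim follows from the Nakai--Moishezon criterion.

Fix such an $n$ and write $H'=H_n$. For an integer $x\ge0$ put
\[
D=H'+2nQ,\qquad C=\Phi+D+H'+xQ .
\]
Since $Q$ and $\Phi$ are nef, the classes
\begin{equation}\label{eq:ample}
H',\quad D,\quad C,\quad C-D,\quad C-\Phi,\quad C-\Phi-D
\end{equation}
are ample. We have $Q\cdot H'=Q\cdot D=d\,H\cdot Q$ and $Q\cdot\Phi=dm\,P\cdot Q+d\,H\cdot Q$. As $Q\cdot Q=0$, we get for $x\to\infty$
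\begin{gather*}
P\cdot C=x\,P\cdot Q+O(1),\qquad C\cdot H'=xd\,H\cdot Q+O(1),\\
(C+D)\cdot C=xd\,(2m\,P\cdot Q+7\,H\cdot Q)+O(1).
\end{gather*}
By \eqref{eq:m} we can fix $x$ so that
\begin{equation}\label{eq:x}
\frac{4dm\,P\cdot C}{(C+D)\cdot C}>2-\varepsilon
\qquad\text{and}\qquad
(C-2dmP-3H')\cdot H'>0 .
\end{equation}

We spread these data out over the integers of a number field $K$ with finitely many primes inverted, among them the ramified ones. We may assume that $S_1$ is smooth and projective with geometrically connected fibers, that the classes \eqref{eq:ample} are relatively ample, and that $\beta_0,\beta_1$ generate $\Phi$. We may also assume that $B$ is a relative divisor with geometrically reduced fibers, and that $A$ extends, with its $\OO_F$-action, to a semi-abelian scheme which is abelian outside $B$ and a torus over $B$.

\medskip\noindent\emph{Step 2: the double cover.}
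Let $p$ be large, and let $R\subset\overline\Q$ be the strict henselization of $\OO_K$ determined by $\fp$. It has uniformizer $p$ and algebraically closed residue field $\kappa$. From now on we work over $R$. Put $r=\lfloor p/(2dm)\rfloor$. Then
\[
L:=L_j=pP-\omega_j=2dmr\,P+L_0,
\]
where $L_0$ lies in a finite set of line bundles independent of $p$. All implied constants below are independent of $p$.

We apply Serre's theorems over the base of Step 1. For $p$ large, every class $\Xi$ in \eqref{eq:ample} and every $r'\ge r$, the bundles $r'\Xi$ and $K_1-L_0+r'\Xi$ are very ample and have no higher cohomology on $S_{1,\kappa}$. In particular their sections lift to $S_1$.

By Bertini's theorem, there is a member of $|2rD|$ on $S_1$ whose special fiber is smooth and contains no component of $B_\kappa$. Let $\pi\colon S\to S_1$ be the associated double cover. It is smooth and projective over $R$ with geometrically connected fibers, and
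\[
K_S=\pi^*(K_1+rD),\qquad \pi_*\OO_S=\OO\oplus\OO(-rD).
\]
We omit $\pi^*$ from the notation, and we compute all intersection numbers on $S_{1,\kappa}$. The last four classes in \eqref{eq:ample} give
\begin{equation}\label{eq:van}
H^1(S_\kappa,rC)=0,\qquad H^1(S_\kappa,rC-r\Phi)=0 .
\end{equation}

The definitions of $\Phi$, $H'$ and $D$ give
\[
K_S-L+2r\Phi=K_1-L_0+r(D+2dH-2E)=K_1-L_0+3rH' .
\]
Choose a section $v$ of $K_1-L_0+3rH'$ on $S_1$ whose divisor $\Delta$ on $S_{1,\kappa}$ is smooth and irreducible. By \eqref{eq:x}, for $p$ large,
\begin{equation}\label{eq:Delta}
(rC-L-\Delta)\cdot\Delta=3r^2\,(C-2dmP-3H')\cdot H'+O(r)>0 .
\end{equation}
So the degrees of $K_1-L+rC$ and $K_1+rD-L+rC$ on $\Delta$ exceed the degree $(K_1+\Delta)\cdot\Delta$ of its canonical bundle. Pushing forward by $\pi$, we obtain
\begin{equation}\label{eq:van2}
H^1(\pi^{-1}\Delta,\,K_S-L+rC)=0 .
\end{equation}

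\medskip\noindent\emph{Step 3: the hypotheses of Lemma~\ref{lem:transfer}.}
We verify them for the bundles $L$ and $rC$ on $S$. Theorem~\ref{thm:higher} gives $H^0(S,L)=0$. By \eqref{eq:Delta} we have $(L-rC)\cdot\Delta<0$. Since $\pi^*\Delta$ is ample, $H^0(S_\kappa,L-rC)=0$. This proves (i).

The sections $b_0=\beta_0^r$ and $b_1=\beta_1^r$ generate $r\Phi$. Let $\zeta\in H^1(S,-2r\Phi)$ be the class of the Koszul sequence
\[
0\longrightarrow\OO_S(-2r\Phi)\longrightarrow\OO_S(-r\Phi)^{2}\xrightarrow{(b_0,b_1)}\OO_S\longrightarrow0 ,
\]
and put
\[
\xi=v\,\zeta\in H^1(S,K_S-L).
\]
After any twist, the connecting map of this sequence is multiplication by $\zeta$. Twisting by $r\Phi$ shows that $b_0\zeta=b_1\zeta=0$. So (ii) holds for every section
\[
s_0=a_0b_0+a_1b_1,\qquad a_0,a_1\in H^0(S_1,rC-r\Phi).
\]
The map in (iii) is the composition
\[
H^0(S,rC)\longrightarrow H^0(S_\kappa,rC)\xrightarrow{\ \zeta\ }H^1(S_\kappa,rC-2r\Phi)\xrightarrow{\ v\ }H^1(S_\kappa,K_S-L+rC).
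\]
The first two arrows are surjective by \eqref{eq:van}, and the third by \eqref{eq:van2}. This proves (iii).

Finally, the partial Hasse invariant $h_j\in H^0(S_\kappa,L)$ is not zero, since it does not vanish at the points where $A$ is a torus.

\medskip\noindent\emph{Step 4: the curve.}
On $S_{1,\kappa}$ the sections $a_0b_0+a_1b_1$ form a very ample linear system. Indeed, it is obtained from the embedding given by $rC-r\Phi$ and the morphism $(b_0:b_1)$, followed by the Segre embedding. By Bertini's theorem we can choose $s_0$ so that its divisor on $S_{1,\kappa}$ is smooth, is transversal to the branch curve and to $B_\kappa$, and avoids their intersection. Its divisor on $S_\kappa$ is then smooth and transversal to $\pi^*B$, and it is connected because it is ample.

Let $s\equiv s_0\bmod p$ be given by Lemma~\ref{lem:transfer} for $h=h_j$, and let $\cX=\dv(s)$. Its special fiber is the curve just described. So $\cX$ is smooth and projective over $R$ with geometrically connected fibers. The divisor $\cX\cap\pi^*B$ is finite and \'etale over $R$, hence a union of $c=2r\,C\cdot B>0$ disjoint sections. The generic fiber $X$ meets both $M$ and the boundary, so $X\to\overline M$ is not constant. All this descends to a number field. We have obtained a non-compact curve in $M_F$, with $G=1$, for which $\fp$ is good and $h_j$ has no lift.

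By adjunction on $S$,
\begin{align*}
|\chi|=2\gamma-2+c&=2\,(K_1+rD+rC+B)\cdot rC=2r^2\,(C+D)\cdot C+O(r),\\
\deg_XL&=2\,L\cdot rC=4dmr^2\,P\cdot C+O(r).
\end{align*}
Therefore
\[
p\lambda_{j'}-\lambda_j=\frac{2\deg_XL}{|\chi|}=\frac{4dm\,P\cdot C}{(C+D)\cdot C}+O\Bigl(\frac1r\Bigr),
\]
which exceeds $2-\varepsilon$ for large $p$ by \eqref{eq:x}.
\end{proof}

\begin{remark}
The curve in Theorem~\ref{thm:sharp} can be taken birational to its image in $\overline M$. If $X$ is not, then it is stable under the involution of $S$ over $S_1$, which therefore sends $s$ to $\pm s$. The sign is $+$, because $s\equiv s_0\bmod p$. So $s$ defines a smooth curve in $S_1$, doubly covered by $\cX$. The prime $\fp$ is good for this curve, and $h_j$ does not lift on it. By the Riemann--Hurwitz formula, its value of $p\lambda_{j'}-\lambda_j$ is at least that of $X$.
\end{remark}

\end{document}
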